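\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\renewcommand{\H}{\mathbf{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\one}{\mathsf{1}}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{The $1$--curve complex is not contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$--curve complex of a closed oriented surface of genus $g$ has a simplex for each set of curves pairwise intersecting at most $k$ times. We prove that for infinitely many $g$ the $1$--curve complex retracts onto a sphere. This gives a negative answer to a question of Souto. The dimension of the sphere can be an arbitrarily small fraction of $g$, so the $1$--curve complex can be far less connected than the ordinary curve complex. We also prove that the $k$--curve complex is contractible for $k\geq 32(g-1)$.
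\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$. A \emph{curve} is an isotopy class of essential simple closed curves on $S$, and a \emph{$k$--system} is a set of curves pairwise intersecting at most $k$ times. The $k$--systems are the simplices of the \emph{$k$--curve complex} $\C_k(S)$. We will detect spheres in $\C_1(S)$ as follows.

\begin{rem}\label{rem:sphere}
Suppose that $\{x_1,\dots,x_d\}$ and $\{y_1,\dots,y_d\}$ are $1$--systems such that
\begin{itemize}
\item $x_i$ and $y_j$ intersect more than once exactly when $i=j$, and
\item $\{y_1,\dots,y_d\}$ is maximal under inclusion.
\end{itemize}
These $2d$ curves span the boundary of a cross-polytope, which is a sphere of dimension $d-1$. Every curve outside the second system intersects some $y_i$ more than once. Send it to $x_i$ for one such $i$, and fix all the $y_i$. No edge is sent to a pair $\{x_i,y_i\}$, so this is a simplicial retraction of $\C_1(S)$ onto the sphere.
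\end{rem}

Our main result is that such systems exist.

\begin{thm}\label{thm:main}
For every $h\geq 2$ there are infinitely many $d$ such that the surface $S$ of genus $d(h-1)+1$ carries two $1$--systems as in Remark~\ref{rem:sphere}. Thus $\C_1(S)$ retracts onto a sphere of dimension $d-1$, and is not contractible.
\end{thm}

Harer proved that the ordinary curve complex $\C_0(S)$ is homotopy equivalent to a wedge of spheres of dimension $2g-2$ \cite{H}. One might expect that allowing an intersection removes these spheres and creates no others, as when one passes to the Rips complex of a hyperbolic group. This happens on the torus, where $\C_1$ is the Farey tessellation. Whether $\C_1(S)$ is contractible is a question of Souto \cite[Question 2]{S}, which we take as it is recorded in \cite[Section 1]{P}. There it motivates the problem of finding the dimension of $\C_1(S)$.

That problem has a long history \cite{JMM,MRT,P,Gr}, and Aougab and Gaster recently proved that the dimension has order $g^2$ \cite{AG}. The automorphisms of $\C_k(S)$ are studied in \cite{A+}. We know of no earlier result deciding contractibility for any $k\geq 1$ and $g\geq 2$.

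Taking $h$ large in Theorem~\ref{thm:main}, we find homology in degree less than $\varepsilon g$, for any $\varepsilon>0$. This is far below the degree in which the curve complex has its homology. We also find $1$--systems that are maximal under inclusion and have fewer than $\varepsilon g$ curves.

The analogy with the Rips complex does hold once $k$ is large compared with the genus.

\begin{thm}\label{thm:multi}
If $k\geq 32(g-1)$, then $\C_k(S)$ is contractible.
\end{thm}

The proof of Theorem~\ref{thm:main} uses the residual finiteness of certain small cancellation groups, due to Wise, Futer--Wise and Agol \cite{Wi,FW,Ag}, and gives no explicit genus. We do not decide contractibility for $2\leq k<32(g-1)$.

\medskip
\textbf{Organisation.}
In Section~\ref{sec:fences} we deduce Theorem~\ref{thm:main} from two propositions. The first is proved in Sections~\ref{sec:turns} and~\ref{sec:words}, and the second in Section~\ref{sec:covers}. Theorem~\ref{thm:multi} is proved in Section~\ref{sec:multi}.

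\section{Fences}\label{sec:fences}

The surface $S$ will be a finite cover of a fixed surface, and the $y_i$ will be the lifts of one long closed geodesic $\beta$. We arrange that every other geodesic crosses a specified pair of nearby lifts of $\beta$ in $\H^2$. We then choose the cover so that each specified pair projects to a single curve. These identifications must not make two of the $y_i$ intersect twice. They must also be sparse enough along $\beta$ for the cover to exist.

Fix a closed hyperbolic surface $S_0=\H^2/\Gamma$ of genus $h$. A \emph{line} is a complete geodesic in $\H^2$. For nontrivial $w\in\Gamma$, a \emph{$w$--line} is a $\Gamma$--translate of the axis $\ell_w$ of $w$. Two lines \emph{cross} if they have exactly one common point. A geodesic \emph{follows} a segment if the segment lies in its $1$--neighbourhood. We freely use the thinness of hyperbolic polygons. In particular, two segments with corresponding endpoints at distance at most $D$ follow each other after we trim $D+O(1)$ from each end.

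\begin{defin}
Given $\beta\in\Gamma$, a \emph{fence} is a finite set of pairwise disjoint $\beta$--lines, called its \emph{posts}, each with a base point. A line is \emph{stopped} by a fence if it crosses at least two of its posts.
\end{defin}

For a set $\mathcal F$ of fences, a \emph{translate} is a fence $\gamma F$ with $\gamma\in\Gamma$ and $F\in\mathcal F$. Translates are distinct if the pairs $(\gamma,F)$ are distinct.

\begin{prop}\label{prop:fences}
For every $K$ and for arbitrarily large $P$, there are primitive elements $\alpha,\beta\in\Gamma$, with distinct closed geodesics of length at least $KP$, and a finite set $\mathcal F$ of fences such that:
\begin{enumerate}
\item Distinct lines among the $\alpha$--lines and $\beta$--lines follow each other for length at most $P$. The base points of each fence form a set of diameter at most $P$.
\item The base points of all the fences in $\mathcal F$ correspond to points at mutual distance at least $KP$ on the circle parametrising the closed geodesic of $\beta$. Those belonging to one fence are consecutive.
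\item Every line that is not a $\beta$--line crosses two posts of some translate, in points at distance at most $P$.
\item No translate stops a $\beta$--line. Up to the action of $\langle\alpha\rangle$, exactly one translate stops $\ell_\alpha$.
\item For distinct translates $F,F'$, at most one pair in $F\times F'$ crosses.
\end{enumerate}
\end{prop}

Let $Y$ be the graph obtained from the circle in (2) by attaching one star for each fence in $\mathcal F$, with leaves at the base points of that fence. We map $Y$ to $S_0$, sending each star to the projection of geodesics of length at most $P$ that join a common point to these base points.

A \emph{tree} is either an $\alpha$--line or a lift to $\H^2$ of the universal cover of $Y$. A tree of the second kind consists of $\beta$--lines joined by stars, and each star joins the posts of a translate. Since $\beta$ is primitive, each $\alpha$--line or $\beta$--line $\ell$ belongs to exactly one tree $T(\ell)$. The stabilisers of the trees are the conjugates of $\langle\alpha\rangle$ and of the image of $\pi_1Y$.

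In this section and in Section~\ref{sec:covers}, implied constants depend only on $S_0$, and $K$ is large compared with them.

\begin{lemma}\label{lem:trees}
\leavevmode
\begin{enumerate}
\item[(a)] A reduced path in a tree lies within Hausdorff distance $O(P)$ of the geodesic with the same endpoints. The length of this geodesic is at least half the length of the path, minus $O(P)$.
\item[(b)] A geodesic segment lying within distance $O(P)$ of two distinct trees has length $O(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reduced path consists of arcs of lines, separated by passages through stars of length at most $2P$. By (2), all the arcs except the first and the last have length at least $KP$. Consecutive arcs lie on distinct lines, so by (1) they diverge within distance $O(P)$. Part (a) is now the local-to-global principle for broken geodesics.

By (a), a segment as in (b) stays close to a reduced path in each tree. If it is longer than a suitable multiple of $P$, then a line of the first tree follows a line of the second for length greater than $P$. By (1) these lines coincide, and hence so do the trees.
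\end{proof}

Consequently, a nontrivial element stabilising a tree has translation length at least $KP/2$, and its axis lies within $O(P)$ of the tree.

\begin{lemma}\label{lem:local}
Distinct lines of one tree are disjoint. Between two distinct trees there is at most one crossing pair of lines, unless one tree is an $\alpha$--line stopped by a translate contained in the other.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trees}(a), points of a tree whose images are at distance $O(P)$ are joined by a path through at most one star. So the lines containing them are equal, or are posts of one translate. This proves the first assertion.

Suppose that two trees have two crossing pairs. By Lemma~\ref{lem:trees}(b), the crossing points are at distance $O(P)$. Hence each tree contributes either a single line or two posts of one translate. They cannot both contribute a single line, and the remaining cases are covered by (4) and (5).
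\end{proof}

\begin{prop}\label{prop:cover}
There is a normal subgroup $\Gamma_1<\Gamma$ of finite index, containing the stabilisers of all trees, such that:
\begin{enumerate}
\item[(i)] Every nontrivial element of $\Gamma_1$ has translation length greater than $P$.
\item[(ii)] Let $\ell,\ell'$ be $\alpha$--lines or $\beta$--lines, and let $\gamma\in\Gamma_1$. If $\ell'$ and $\gamma\ell'$ both meet $\ell$, then $T(\gamma\ell')=\eta T(\ell')$ for some $\eta\in\Stab T(\ell)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=\H^2/\Gamma_1$ and let $d$ be the index of $\Gamma_1$. Then $S$ has genus $d(h-1)+1$, and $d\to\infty$ as $P\to\infty$ by (i). Let $\mathcal X$ and $\mathcal Y$ be the sets of closed geodesics of $S$ covered by the $\alpha$--lines and the $\beta$--lines. Since $\alpha,\beta\in\Gamma_1$ are primitive, the deck group acts simply transitively on each of these sets. All the lines of one tree project to the same geodesic.

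These geodesics are simple. Indeed, if $\gamma\ell$ crosses $\ell$ with $\gamma\in\Gamma_1$, then (ii) with $\ell'=\ell$ shows that $\gamma\ell$ belongs to $T(\ell)$, contrary to Lemma~\ref{lem:local}.

Suppose that two of these geodesics intersect twice. Lift the first to $\ell$, and lift the two intersection points to crossings of $\ell$ with lines $\ell'$ and $\gamma\ell'$, where $\gamma\in\Gamma_1$. The element $\eta^{-1}$ given by (ii) lies in $\Gamma_1$ and moves the second crossing to a crossing between $T(\ell)$ and $T(\ell')$. By Lemma~\ref{lem:local}, one of these trees is an $\alpha$--line stopped by a translate in the other.

Thus $\mathcal X$ and $\mathcal Y$ are $1$--systems, and by (4) each element of $\mathcal X$ intersects at most one element of $\mathcal Y$ more than once.

Finally, let $\delta$ be a simple closed geodesic not in $\mathcal Y$. By (3), a lift of $\delta$ crosses two posts of a translate in points at distance at most $P$. The posts project to the same element of $\mathcal Y$, and by (i) the points project to distinct points. So $\mathcal Y$ is maximal, and each element of $\mathcal X$ intersects exactly one element of $\mathcal Y$ more than once. The resulting map $\mathcal X\to\mathcal Y$ is equivariant under the deck group, hence a bijection.
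\end{proof}

\section{Turns}\label{sec:turns}

In this section we set up the geometry needed for Proposition~\ref{prop:fences}. The posts will be close to lines of three fixed types. We first stop the lines that turn onto posts in an uncontrolled way, which gives a criterion for property (5).

Choose primitive $a,b,c\in\Gamma$ such that the closed geodesics of $a$ and $b$ are simple and together fill $S_0$, and the closed geodesic of $c$ fills $S_0$ by itself. After conjugating $c$, assume that $\ell_c$ is disjoint from $\ell_a$ and $\ell_b$. The $a$--lines and $b$--lines are called \emph{markers}. Distinct lines among the markers and $c$--lines have no common endpoint, and follow each other only for bounded length.

For a marker $m$, orthogonal projection identifies each component of $\partial\H^2-\partial m$ with $m$. This defines a distance $d_m$, which we take to be infinite between the two components. The \emph{gates} of $m=\gamma\ell_a$ are the endpoints of the lines $\gamma a^j\ell_c$, for $j\in\mathbf Z$. The gates of a $b$--line are defined in the same way.

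A crossing of a line $\delta$ with $m$ is \emph{good} if its angle exceeds $\varepsilon$ and both endpoints of $\delta$ are at $d_m$--distance greater than $3\varepsilon$ from the gates of $m$. This is an open condition on $\delta$.

\begin{lemma}\label{lem:good}
There are $\varepsilon,R_0>0$ such that on every line, every segment of length $R_0$ contains a good crossing with a marker. Moreover, $\ell_c$ has a good crossing with an $a$--line.
\end{lemma}

\begin{proof}
An endpoint of a $c$--line is not a gate of any marker crossing that $c$--line. This gives the second assertion for small $\varepsilon$.

By compactness of the unit tangent bundle of $S_0$, it now suffices to show that every line $\delta$ crosses a marker of which neither endpoint of $\delta$ is a gate. If no endpoint of $\delta$ belongs to a $c$--line, any marker crossing $\delta$ will do. Otherwise, let $x$ be a common endpoint of $\delta$ and a $c$--line $\ell$. Take a marker crossing $\ell$, and move it far towards $x$ by $\Stab(\ell)$. It then crosses $\delta$, and no endpoint of $\ell$ is one of its gates. The other endpoint of $\delta$ belongs to at most one $c$--line. If that line is not $\ell$, then our marker is too far from it for this endpoint to be a gate.
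\end{proof}

Let $m\in\{\ell_a,\ell_b\}$. The points at $d_m$--distance at least $2\varepsilon$ from the gates form the $\Stab(m)$--orbit of a compact set. Since $c$ fills, every point of $\partial\H^2$ has arbitrarily small neighbourhoods cut off by $c$--lines. We cover the compact set by finitely many such open intervals, whose closures avoid $\partial m$ and are at $d_m$--distance greater than $\varepsilon$ from the gates.

In this section and the next, \emph{bounded} and $O(1)$ refer to the data chosen so far. We will choose constants
$$L_0\ll L\ll M\ll N\ll R,$$
each sufficiently large in terms of this data and the preceding constants.

\subsection*{Guards}
Take one of our intervals, with its marker $m$ and its $c$--line $s$, and take an endpoint $\xi$ of $m$. Let $\delta$ be the line perpendicular to $s$ and ending at $\xi$. Choose a marker $s'$ that has a good crossing with $m$, and move it far towards $\xi$ by $\Stab(m)$, so that its crossing with $\delta$ is also good.

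The pair $\{s,s'\}$, with base points on $\delta$, is a \emph{guard along $m$} with \emph{witness} $\delta$. Its \emph{length} is the distance between the base points. We make one guard for each interval and each $\xi$, with lengths that exceed $L_0$ and pairwise differ by more than $L_0$. Let $L$ exceed all these lengths by $L_0$.

\begin{defin}
A line with endpoints $x,y$ makes a \emph{wrong turn} if for some marker $m$ the following hold. The point $x\notin\partial m$ is at $d_m$--distance at least $2\varepsilon$ from the gates of $m$. The point $y$ either belongs to $\partial m$, or projects to $m$ at distance at least $L$ from the projection of $x$.
\end{defin}

\begin{rem}\label{rem:guard}
A line making a wrong turn crosses both lines of a translate of a guard, at bounded distance from the base points and at angles bounded below. Indeed, after translating, $x$ lies in one of our intervals, at a definite distance from its ends. We take the guard of this interval that points towards $y$.
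\end{rem}

\subsection*{Regular lines}
Put $A=a^N$, $B=b^N$, $C=c^N$. They freely generate a Schottky group. An \emph{edge} joins $\gamma\in\Gamma$ to $\gamma A$, $\gamma B$ or $\gamma C$. Its \emph{axis} is $\gamma\ell_a$, $\gamma\ell_b$ or $\gamma\ell_c$, respectively. Using an orbit map $\Gamma\to\H^2$, we view the edge as a segment of its axis, up to bounded error. Within one coset of $\langle A,B,C\rangle$, the midpoints of distinct edges are much more than $M$ apart.

A bi-infinite reduced edge-path is \emph{regular} if its labels alternate between a single $A^{\pm1}$ or $B^{\pm1}$ and one or two copies of $C^{\pm1}$. It is a broken geodesic with long sides and bounded corners, so it determines a \emph{regular line}. This line follows the axes of the edges in turn, except for a bounded portion at each corner. It follows every other marker or $c$--line only for bounded length. For large $N$ we have the following two properties.

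\begin{enumerate}
\item[(R1)] If a regular line follows a marker $m$ for length $L_0/2$, then both its endpoints are within $d_m$--distance $\varepsilon/2$ of gates. In particular, it makes no wrong turn.
\item[(R2)] If two regular lines follow each other along a segment, then their paths coincide along it, except for at most three edges at each end.
\end{enumerate}

For (R1), note that $m$ is the axis of an edge of the path, and that the two adjacent edges run towards gates. For (R2), note that the two lines have the same consecutive axes along the segment. A pair $(\gamma\ell_a,\gamma\ell_c)$ or $(\gamma\ell_b,\gamma\ell_c)$ determines $\gamma$.

We call
$$\zero=ACBC,\qquad \one=ACBC^2$$
\emph{letters}. A \emph{track line} is the regular line of a path spelling a bi-infinite positive word in the letters. The elements $\alpha,\beta$ will be positive words in the letters, so their lines will be track lines.

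Let $m$ be a marker or a $c$--line with a base point $p$. A $\beta$--line \emph{represents} $(m,p)$ if $m$ is the axis of one of its edges and $p$ is at bounded distance from the midpoint of that edge. Its base point is the point nearest to $p$. We can find a representative using an edge of \emph{any prescribed letter} of $\beta$, because each letter contains all three labels and $\Stab(m)$ acts cocompactly on $m$.

As $N\to\infty$, representatives converge uniformly to $m$, as seen from $p$. We can therefore assume the following.

\begin{enumerate}
\item[(R3)] A representative follows $m$ for distance $2M$ on both sides of $p$. Crossings with $m$ at bounded distance from $p$ and at angles bounded below give such crossings with the representative. Representatives of disjoint markers whose base points are at distance at most $2M$ are disjoint.
\item[(R4)] Let $s$ represent the $c$--line of a guard along $m$. A regular line that follows $m$ for length $L_0/2$ does not cross $s$. Nor does it follow $s$ for length $M$ starting at bounded distance from the base point.
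\end{enumerate}

Property (R4) holds because otherwise the regular line would have an endpoint in, or very near, the interval defining the guard. This contradicts (R1).

\subsection*{Bridges}
A pair of pointed markers is a \emph{bridge} if there is a line $\delta$, its \emph{witness}, with the following properties.
\begin{itemize}
\item It makes no wrong turn.
\item It has good crossings with both markers, within distance $1$ of the base points, and these crossings are at least $R$ apart.
\item No $\beta$--line follows the \emph{core}, which is the segment of $\delta$ between the crossings, with $3M$ trimmed from each end.
\end{itemize}
The \emph{length} of a bridge is the distance between its base points.

Two $\beta$--lines representing a guard or a bridge are disjoint, since the witness crosses them at definite angles in points far apart. A line crossing both of them follows the witness between these points, except for bounded portions at the ends. Hence no $\beta$--line crosses both: for a guard by (R4), and for a bridge by definition.

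\begin{lemma}\label{lem:key}
Suppose that each of the pairs of $\beta$--lines $\{s,s'\}$, $\{t,t'\}$ represents a bridge or a translate of a guard, and that they do not represent the same translate of the same guard. Suppose that $s$ crosses $t$ and $s'$ crosses $t'$. Then both pairs represent bridges, and the base points of $s,t$, as well as those of $s',t'$, are at distance at most $M+O(1)$.
\end{lemma}

\begin{proof}
Let $z=s\cap t$ and $z'=s'\cap t'$. Let $p,p',q,q'$ be the base points of $s,s',t,t'$. The broken geodesics $zpp'z'$ and $zqq'z'$ have long middle sides and angles bounded below, so both lie at bounded distance from the segment $zz'$. We identify the four base points with their projections to $zz'$, which we order from $z$ to $z'$. Put $I=[p,p']$ and $J=[q,q']$.

Up to bounded errors, $zz'$ follows $s$ before $I$, the first witness along $I$, and $s'$ after $I$. The same holds for $t$, $J$, the second witness and $t'$.

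\smallskip
\emph{Case 1: two guards, along markers $m$ and $m'$.}
Suppose that $m=m'$. Beyond each end of $I$ or $J$, the segment $zz'$ either terminates or leaves $m$. So $I$ and $J$ agree up to bounded error. Comparing lengths, we see that the pairs are translates of the same guard, and they differ by a nontrivial element of $\Stab(m)$. Their markers are then distinct lifts of a simple geodesic, with base points at bounded distance, and the representatives of these markers cross. This contradicts (R3).

Suppose that $m\neq m'$. Then $I\cap J$ is bounded, and we can assume that $I$ precedes $J$. The line $t$ follows $zz'$ up to $J$, so it follows $m$ along $I$. Since $t$ crosses $s$, by (R4) it is $s'$ that represents the $c$--line of the first guard. Hence $zz'$ follows this $c$--line for distance $2M-O(1)$ after $I$, or until it terminates. Along $J$ it follows a marker, so $J$ begins at least $2M-O(1)$ after $I$. Then $t$ follows $s'$ for length $M$ from near its base point, which contradicts (R4).

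\smallskip
\emph{Case 2: the pair $\{s,s'\}$ represents a bridge, with witness $\delta$.}
Orient the picture so that $t'$ represents a marker $m$. The second witness $\delta'$ has a good crossing with $m$ near $q'$. We claim that
\begin{equation}\label{eq:end}
q'\geq p'-M.
\end{equation}
If $q'\leq p+M$, then $t'$ follows the core of the bridge, which is impossible. Suppose that $p+M<q'<p'-M$. Then $\delta$ follows $\delta'$ for length $L_0-O(1)$ just before $q'$. So the backward endpoints of $\delta$ and $\delta'$ are at $d_m$--distance less than $\varepsilon$. In particular, that of $\delta$ is at distance greater than $2\varepsilon$ from the gates of $m$, and projects to within bounded distance of $q'$. After $q'$, the line $\delta$ follows $t'$, and hence $m$, for length $M-O(1)$. Thus $\delta$ makes a wrong turn. This contradiction proves \eqref{eq:end}.

If $\{t,t'\}$ represents a guard, then \eqref{eq:end} gives $q\geq p'-M-L-O(1)$. So $t$ follows the core of the bridge, which is impossible. Therefore both pairs represent bridges. We can then reverse the orientation and exchange the two pairs in \eqref{eq:end}. The four resulting inequalities give the conclusion.
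\end{proof}

\section{Words}\label{sec:words}

We now prove Proposition~\ref{prop:fences}. The fences will be obtained by choosing representatives for three kinds of configurations of pointed lines. The first kind are the guards.

\subsection*{Lines off the track}
Call a segment \emph{foreign} if no track line follows it. Take $R$ much larger than the length of a letter. By (R2), track lines following overlapping segments can be glued together. So a line with no foreign segment of length $R$ is a track line. Also, a segment of length $R$ that is not foreign follows a $c$--line for a long distance. By Lemma~\ref{lem:good}, it contains a good crossing with an $a$--line.

Let $\delta$ be a line that makes no wrong turn and is not a track line. There are two possibilities.
\begin{itemize}
\item Some segment of $\delta$ of length $3R$ contains no good crossing with an $a$--line. Then its middle third is foreign, and it contains good crossings with $b$--lines within $R_0$ of both ends.
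\item Otherwise, take a foreign segment of length $R$. On each side of it there is a good crossing with an $a$--line at distance between $2R$ and $5R$.
\end{itemize}
So $\delta$ is a witness either for a bridge of two $b$--lines of length in $[2R,3R]$, or for a bridge of two $a$--lines of length in $[5R,11R]$. No track line follows the core of this bridge.

Only finitely many $\Gamma$--orbits of unordered pairs of markers arise in this way. From each orbit we choose one pair, with one witness. These \emph{short bridges} are our second kind of configuration. Good crossings of a line with both markers of a pair lie at bounded distance from the feet of their common perpendicular. Hence every $\delta$ as above crosses a translate of a short bridge at bounded distance from its base points.

\subsection*{Lines on the track}
It remains to single out one periodic word, using far fewer posts than the length of that word. We use a shift register sequence, see \cite{Go}. Linearity will allow two fences with about $2^r$ posts each to exclude about $4^r$ words.

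By Lemma~\ref{lem:good}, there is an $a$--line $m_0$ that has a good crossing $p_0$ with the axis of the edge from $A$ to $AC$, at bounded distance from the midpoint of this edge. To a finite subset $V$ of the free group $\langle\zero,\one\rangle$ we associate the configuration $\{(vm_0,vp_0): v\in V\}$. A regular line whose path contains the edge from $vA$ to $vAC$ has a good crossing with $vm_0$ near $vp_0$. This applies to every track line whose word passes through $v$.

Choose $\mu\geq 5$ so that $vp_0$ and $v'p_0$ are at least $20R$ apart whenever the reduced word $v^{-1}v'$ has at least $2\mu$ letters. From now on only the integer $r$ varies, and it will be large.

Put $n=2r-1$. Take a primitive polynomial of degree $n-1$ over $\mathbf F_2$, and write its product with $t+1$ as $\sum_{i=0}^n c_it^i$. Consider the recurrence
\begin{equation}\label{eq:rec}
\sum_{i=0}^{n}c_iz_{j+i}=0\qquad (j\in\mathbf Z).
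\end{equation}
A solution is determined by any $n$ consecutive terms. The solutions are the two constant sequences, the shifts of a sequence $\mathbf z$ of period $2^{n-1}-1$, and the shifts of its complement $\mathbf z+1$. Each equation in \eqref{eq:rec} has the form $\varphi(y)=\psi(y')$, where $y,y'\in\mathbf F_2^r$ are the two halves of a string of $2r$ consecutive terms.

Put $\Lambda=2^r+\mu$, and define the \emph{blocks}
$$u_0=\one\,\zero^\Lambda,\qquad u_1=\one\,\one\,\zero^\Lambda.$$
For a string $y$ of bits, let $u_y$ be the corresponding product of blocks. Let $\beta$ and $\alpha$ be the products of blocks corresponding to one period of $\mathbf z$ and of $\mathbf z+1$, respectively.

Fix a bijection $j\colon\mathbf F_2^r\to\{\mu+1,\dots,\Lambda\}$, and let $e$ be the identity. Our third kind of configuration consists of those associated with the following sets $V$.
\begin{enumerate}
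\item[(V1)] The sets $\{e,w\}$, listed without repetition, where $w$ is obtained by adding $\mu$ arbitrary letters at each end of one of the words
$$\one\one\one,\qquad \zero^{\Lambda+1},\qquad \one\zero^i\one\quad(1\leq i<\Lambda).$$
\item[(V2)] For each $\iota\in\mathbf F_2$, the set
$$\big\{(\zero^{j(y)}u_y)^{-1}:\varphi(y)=\iota\big\}\ \cup\ \big\{u_y\zero^{j(y)-\Lambda}:\psi(y)\neq\iota\big\},$$
where $y$ ranges over $\mathbf F_2^r$.
\item[(V3)] The three sets $\{e,\zero^\Lambda u_y\}$, where $y$ is one of the two constant strings of length $n$, or a fixed string of $n$ consecutive terms of $\mathbf z+1$. We call the last set \emph{special}.
\end{enumerate}

\begin{lemma}\label{lem:words}
\leavevmode
\begin{enumerate}
\item[(a)] Every bi-infinite positive word other than $\beta^\infty$ passes through two elements of a translate of some $V$.
\item[(b)] For distinct $v,v'\in V$, delete $\mu$ letters from each end of the reduced word $v^{-1}v'$. The remaining word and its inverse do not occur in $\beta^\infty$. They do not occur in $\alpha^\infty$ either, unless $V$ is special, in which case there is one occurrence per period.
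\item[(c)] For distinct $v,v'\in V$, the element $v^{-1}v'$ determines $V$, $v$ and $v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word avoiding (V1) is a product of blocks. If it also avoids (V2), then its sequence of bits satisfies \eqref{eq:rec}. If it also avoids (V3), then this sequence is a shift of $\mathbf z$. This proves (a).

Consider a set in (V2). Suppose that $v,v'$ both lie in its first part, or both in its second part, and correspond to $y\neq y'$. Then the reduced word $v^{-1}v'$ has the form
$$\zero^{j(y)}\cdots\zero^{-j(y')}\qquad\text{or}\qquad \zero^{-j(y)}\cdots\zero^{j(y')},$$
respectively. If $v$ lies in the first part and $v'$ in the second, then it is a positive word $\zero^{j(y)}\cdots\zero^{j(y')}$ that encodes $2r$ bits violating \eqref{eq:rec}. In each case the displayed runs are maximal and longer than $\mu$. This gives (b) for (V2), and (b) is immediate for (V1) and (V3).

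The signs and lengths of the two end runs determine $v,v'$ and $\iota$. The positive words arising in (V2) and (V3) are subwords of products of blocks, with $2r$ and $2r-1$ runs of $\one$, respectively. Those arising in (V1) are not such subwords. This proves (c).
\end{proof}

Any two markers of one of these configurations form a bridge, of length at least $20R$. To obtain a witness, extend the reduced word $v^{-1}v'$ by repeating its first and last letters indefinitely. This word changes sign at most once. We have
$$\zero^{-1}\one=C,\qquad \zero\,\one^{-1}=ACB\,C^{-1}B^{-1}C^{-1}A^{-1},$$
so after cancellation it spells a regular path. This path contains the edges from $vA$ to $vAC$ and from $v'A$ to $v'AC$. Its line makes no wrong turn by (R1). No $\beta$--line follows the core, by (R2) and Lemma~\ref{lem:words}(b).

\begin{proof}[Proof of Proposition~\ref{prop:fences}]
By (R2), two lines among the $\alpha$--lines and $\beta$--lines that follow each other along $n+3$ blocks share $n$ consecutive bits, and so coincide. Similarly, an element of $\Gamma$ preserving $\ell_\alpha$ or $\ell_\beta$ shifts its sequence of bits by a multiple of the period. Thus $\alpha$ and $\beta$ are primitive, and their closed geodesics are distinct.

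We can take $P$ of order $r2^r$, large enough to bound these overlaps and to exceed comfortably the diameters of the sets of base points of all our configurations. This gives (1).

The total number of pointed lines in our configurations is at most a constant times $2^r$, while the lengths of $\alpha$ and $\beta$ have order $8^r$. For large $r$ we have $2^r\cdot KP\ll 8^r$. So we can assign to each pointed line a letter of $\beta$, so that these letters are more than $KP$ apart and those of one configuration are consecutive among the assigned letters. Represent each pointed line using its letter. This defines $\mathcal F$ and gives (2).

For (3), a line making a wrong turn is stopped by a guard, by Remark~\ref{rem:guard} and (R3). Any other line that is not a track line is stopped by a short bridge. A track line that is not a $\beta$--line is stopped by a fence of the third kind, by Lemma~\ref{lem:words}(a). In all cases the two crossings are at bounded distance from the base points.

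For (4), we have seen that no $\beta$--line is stopped. The line $\ell_\alpha$ is not stopped by a guard, by (R4), nor by a short bridge, since it is a track line. By (R2) and Lemma~\ref{lem:words}(b), it is stopped by a fence of the third kind only at the occurrence of the special word in each period.

For (5), suppose that distinct translates have two crossing pairs. By (4), these involve two posts $s,s'$ of the first translate and two posts $t,t'$ of the second. By Lemma~\ref{lem:key}, both pairs represent bridges, with corresponding base points at distance at most $M+O(1)$. Their lengths thus differ by less than $R$. So both are short bridges with markers of the same type, or both come from the third kind of configuration.

In the first case, distinct markers of the same type are disjoint. By (R3), the two bridges consist of the same pair of markers. No nontrivial element of $\Gamma$ preserves a pair of disjoint markers, so the translates coincide.

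In the second case, write the base points as $\gamma vp_0,\gamma v'p_0$ and $\gamma'wp_0,\gamma'w'p_0$. The witnesses follow each other along many edges, so by (R2) the elements $\gamma$ and $\gamma'$ lie in the same coset of $\langle A,B,C\rangle$. The base points lie near midpoints of edges in this coset, and corresponding ones are at distance at most $M+O(1)$. Hence $\gamma v=\gamma'w$ and $\gamma v'=\gamma'w'$. By Lemma~\ref{lem:words}(c) the translates again coincide. This contradiction proves (5).
\end{proof}

\section{Covers}\label{sec:covers}

Let $\Gamma_0$ be the subgroup of $\Gamma$ generated by the stabilisers of all trees. It is normal. We show that it has the properties required in Proposition~\ref{prop:cover}, apart from finite index, and then that $\Gamma/\Gamma_0$ is residually finite.

The first step is a standard small cancellation argument, compare \cite{O,D}. We include a proof in the form that we need.

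\begin{lemma}\label{lem:sc}
Every nontrivial element of $\Gamma_0$ has translation length greater than $P$. If $T,T'$ are trees, $\gamma\in\Gamma_0$, and both $T'$ and $\gamma T'$ meet $T$, then $\gamma\in\Stab(T)\Stab(T')$.
\end{lemma}

\begin{proof}
We start with the second assertion. Its hypothesis depends only on the double coset $\Stab(T)\,\gamma\,\Stab(T')$. Choose $\gamma$ in this double coset that is a product of the least possible number $m$ of elements, each stabilising a tree. Suppose that $m\geq1$.

Take $z\in T\cap T'$ and $z'\in T\cap\gamma T'$. The geodesics from $z$ to $z'$ and from $z'$ to $\gamma z$ lie within $O(P)$ of $T$ and $\gamma T'$, respectively. They project to a loop representing $\gamma$. Thus there is a disc $\Sigma$ with $m$ holes and a map $f\colon\Sigma\to S_0$ that sends the outer boundary to this loop, and each hole to the closed geodesic of an element stabilising a tree.

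Triangulate $\Sigma$ with at most $3m$ triangles, using one vertex on each hole and the corners of the outer boundary. Straighten $f$ on the triangles, and lengthen all edges slightly to remove degenerate triangles. This gives a hyperbolic metric on $\Sigma$, with piecewise geodesic boundary and area at most $3\pi m$, for which $f$ is $2$--Lipschitz.

From each point $x$ of a hole other than its vertex, follow the perpendicular for as long as it is a shortest path to $\partial\Sigma$. These segments have disjoint interiors. So those of length at least $1$ start in a set of measure at most $3\pi m$. The end of each remaining segment is joined to $\partial\Sigma$ by a second shortest path, and together they form an arc $\eta_x$ of length less than $2$.

Apart from finitely many $x$, these arcs do not cross. None is homotopic into the boundary edge containing $x$, since the shortest path from a point to a line in $\H^2$ is unique. Hence they fall into $O(m)$ parallel classes, where endpoints may slide along boundary edges. The holes have total length at least $mKP/2$. So there are two parallel arcs $\eta_x,\eta_{x'}$ whose starting points bound a segment of a hole of length at least a constant times $KP$.

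The image of this segment lifts to the axis of an element stabilising a tree $T_1$. It stays within distance $4$ of a lift of the boundary edge $E$ on which the two arcs end. This lift lies within $O(P)$ of a tree, which equals $T_1$ by Lemma~\ref{lem:trees}(b). We cut $\Sigma$ along $\eta_x$ and consider three cases.
\begin{itemize}
\item If $E$ is another hole, then the two holes merge into one, which represents an element of $\Stab(T_1)$.
\item If $E$ is on the outer boundary, then the hole disappears, and $\gamma$ changes within its double coset.
\item If $E$ is the same hole, then $\eta_x$ cuts off a piece of $\Sigma$ that misses the outer boundary. This piece contains another hole. Otherwise $\eta_x$ and $\eta_{x'}$ would be homotopic into the hole, and one of them would join two points far apart on its axis. After we discard the piece, the enlarged hole represents an element of $\Stab(T_1)$.
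\end{itemize}
In each case $m$ decreases, a contradiction. Hence $m=0$, as required.

For the first assertion, apply the same argument to a nontrivial element of translation length at most $P$, using its closed geodesic as the outer boundary. The edge $E$ cannot be the outer boundary, which is too short.
\end{proof}

We use the following theorem of Futer and Wise, which builds on \cite{Wi}. Here $\|Y\|$ denotes the length of a shortest essential closed edge-path in $Y$.

\begin{thm}[{\cite[Lemma 3.4 and Theorem 3.5]{FW}}]\label{thm:FW}
Let $X$ be a compact nonpositively curved cube complex with $\pi_1X$ hyperbolic. Let $Y_i\to X$ be finitely many local isometries of compact cube complexes, each deformation retracting to a closed geodesic. Suppose that:
\begin{itemize}
\item the intersection of a lift $\widetilde Y_i\subset\widetilde X$ with any different lift $\widetilde Y_j$, or with the carrier of a hyperplane disjoint from $\widetilde Y_i$, has diameter less than $\|Y_i\|/20$;
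\item every hyperplane $U\subset Y_i$ has an embedded carrier of diameter less than $\|Y_i\|/20$, and $Y_i-U$ is contractible.
\end{itemize}
Then $\pi_1X/\langle\!\langle\pi_1Y_i\rangle\!\rangle$ is hyperbolic and acts properly and cocompactly on a CAT(0) cube complex.
\end{thm}

By Agol's theorem \cite{Ag}, such a group is virtually special, and hence residually finite \cite{HW}.

\begin{lemma}\label{lem:rf}
The group $\Gamma/\Gamma_0$ is residually finite.
\end{lemma}

\begin{proof}
The base points of each fence are consecutive. So collapsing the stars turns $Y$ into one circle with bouquets of circles attached. These circles come from embedded loops in $Y$ that normally generate $\pi_1Y$. Each arc between consecutive base points lies in exactly one of these loops. Let $w_1,\dots,w_q$ be the corresponding elements of $\Gamma$, together with $\alpha$. They normally generate $\Gamma_0$ and have translation lengths at least $KP/2$.

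Distinct translates of their axes follow each other only for length $O(P)$. Indeed, otherwise by Lemma~\ref{lem:trees} the corresponding paths lie in the same tree and share part of an arc, so they coincide. Lemma~\ref{lem:trees}(b) also shows that a root of $w_i$ stabilises its tree. Since an embedded loop is not a proper power, $w_i$ is primitive. A marker follows $\ell_{w_i}$ only for length $O(P)$, since otherwise $\ell_{w_i}$ would follow its own translate by a generator of the stabiliser of the marker.

Let $X$ be the square complex on $S_0$ dual to the union of the closed geodesics of $a$ and $b$. It is nonpositively curved, and the hyperplanes of $\widetilde X$ are the markers. Let $\widetilde Y_i$ be the convex subcomplex spanned by the vertices not separated from $\ell_{w_i}$ by any marker, and put $Y_i=\widetilde Y_i/\langle w_i\rangle$.

Applying Lemma~\ref{lem:good} to the perpendiculars to $\ell_{w_i}$, we see that $\widetilde Y_i$ lies at bounded distance from $\ell_{w_i}$. The axis, slightly perturbed, crosses each marker at most once. So it determines an invariant combinatorial geodesic, and $Y_i$ deformation retracts to its quotient.

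All the diameters in Theorem~\ref{thm:FW} are now $O(P)$, while $\|Y_i\|$ is at least a constant times $KP$. Each hyperplane $\widetilde U$ of $\widetilde Y_i$ crosses the axis, and its carrier is disjoint from its $\langle w_i\rangle$--translates. So $Y_i-U$ is homeomorphic to the convex region between $\widetilde U$ and $w_i\widetilde U$, which is contractible. Thus Theorem~\ref{thm:FW} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
There are finitely many nontrivial conjugacy classes in $\Gamma$ of translation length at most $P$. By Lemma~\ref{lem:sc}, none of them lies in $\Gamma_0$.

Now consider the triples $(\ell,\ell',\gamma)$, where $\ell,\ell'$ are $\alpha$--lines or $\beta$--lines, $\gamma\in\Gamma$, and both $\ell'$ and $\gamma\ell'$ meet $\ell$. We can conjugate such a triple, slide $\ell'$ and $\gamma\ell'$ along $\ell$ by $\Stab(\ell)$, and multiply $\gamma$ by $\Stab(\ell')$. These operations reduce the triples to a finite list. Since the stabilisers lie in $\Gamma_0$, the elements $\gamma$ represent finitely many conjugacy classes in $\Gamma/\Gamma_0$.

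By Lemma~\ref{lem:rf}, there is a finite quotient of $\Gamma/\Gamma_0$ in which all the nontrivial classes in these two lists survive. Let $\Gamma_1$ be its kernel in $\Gamma$. Then (i) holds. Moreover, every $\gamma$ as in (ii) lies in $\Gamma_0$, so (ii) follows from Lemma~\ref{lem:sc}.
\end{proof}

\begin{quest}
What is the smallest genus for which $\C_1(S)$ is not contractible?
\end{quest}

\section{Multiple intersections}\label{sec:multi}

In this section $k\geq 32(g-1)=16|\chi|$, where $\chi$ is the Euler characteristic of $S$. We show that the identity map of $\C_k(S)$ factors up to homotopy through the Teichm\"uller space $\mathcal T$. We write $l_X(u)$ for the length of a curve $u$ at $X\in\mathcal T$.

The circle packing estimate in the next proof is due to Aougab and Souto \cite{AS}. Hubard and Parlier used it for families of curves \cite{HP}.

\begin{lemma}\label{lem:center}
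For every $k$--system $\sigma$, the set
$$U_\sigma=\{X\in\mathcal T: l_X(u)<k+1\text{ for all }u\in\sigma\}$$
is nonempty and contractible.
\end{lemma}

\begin{proof}
By \cite{Wo}, any two points of $\mathcal T$ are joined by a unique Weil--Petersson geodesic, along which length functions are convex. So $U_\sigma$ is contractible if it is nonempty. Moreover, the set of vectors in $\mathbf R^\sigma$ that dominate $(l_X(u))_{u\in\sigma}$ for some $X$ is convex. If $U_\sigma$ is empty, then a separating hyperplane gives a probability vector $(\lambda_u)$ with
$$\sum_u\lambda_u l_X(u)\geq k+1\qquad\text{for all }X.$$

For large $t$, take $\lceil t\lambda_u\rceil$ parallel copies of each $u$, together with one fixed filling closed curve, in general and minimal position. They have $\nu\leq kt^2/2+O(t)$ crossings. Coning off the complementary discs gives a triangulation that is simplicial in the universal cover. By the circle packing theorem \cite[Theorem 4.3]{St}, it is the contact graph of a circle packing on some $X\in\mathcal T$.

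Let $\rho_1,\dots,\rho_\nu$ be the radii of the circles at the crossings. Comparing areas gives $\sum\rho_i^2\leq 2|\chi|$. Therefore
$$t(k+1)\leq 4\sum\rho_i\leq 4\sqrt{2|\chi|\nu}.$$
Letting $t\to\infty$, we obtain $k+1\leq4\sqrt{k|\chi|}\leq k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Call a curve $\delta$ \emph{short} at $X$ if its length $l$ is less than the systole of $X$ plus $1/10$. A short curve has an embedded collar of width $1/2$ on each side. For $l\leq 5/2$ this is the collar lemma \cite[Theorem 4.1.1]{B}. For $l>5/2$, an orthogeodesic from $\delta$ to itself forms an essential loop with at most half of $\delta$, so its length is at least $l/2-1/10>1$.

Consequently, a short curve intersects every curve $u$ at most $l_X(u)$ times. The systole is at most $2\log(4g-2)$ \cite[Lemma 5.2.1]{B}, so the curves that are short at $X$ form a $k$--system. The sets on which a given curve is short form a locally finite open cover of $\mathcal T$. A partition of unity thus gives a map $s\colon\mathcal T\to\C_k(S)$ with $s(X)$ supported on curves that are short at $X$. For a $k$--system $\sigma$, the image $s(U_\sigma)$ lies in the closed star of $\sigma$.

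A simplex $\tau$ of the barycentric subdivision of $\C_k(S)$ is a chain of $k$--systems. Let $\sigma(\tau)$ be its smallest element. By Lemma~\ref{lem:center} and induction on skeleta, there is a map $f\colon\C_k(S)\to\mathcal T$ with $f(\tau)\subset U_{\sigma(\tau)}$ for every $\tau$.

Both $s\circ f$ and the identity send $\tau$ into the closed star of $\sigma(\tau)$. These stars are contractible, and can only shrink when we pass to a face of $\tau$. So the two maps are homotopic. Since $\mathcal T$ is contractible, so is $\C_k(S)$.
\end{proof}

\begin{quest}
Let $k_0(g)$ be the least integer such that $\C_k(S)$ is contractible for all $k\geq k_0(g)$. Is $k_0$ unbounded, and if so, how fast does it grow?
\end{quest}

\begin{thebibliography}{MRT}

\bibitem[Ag]{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

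\bibitem[A+]{A+} S. Agrawal, T. Aougab, Y. Chandran, M. Loving, J. R. Oakley, R. Shapiro and Y. Xiao, \emph{Automorphisms of the $k$--curve graph}, arXiv:1912.07666.

\bibitem[AG]{AG} T. Aougab and J. Gaster, \emph{From arcs to curves: quadratic growth of $1$--systems}, arXiv:2508.05555.

\bibitem[AS]{AS} T. Aougab and J. Souto, \emph{Counting curve types}, arXiv:1606.06067.

\bibitem[B]{B} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[D]{D} T. Delzant, \emph{Sous-groupes distingu\'es et quotients des groupes hyperboliques}, Duke Math. J. 83 (1996), 661--682.

\bibitem[FW]{FW} D. Futer and D. T. Wise, \emph{Cubulating random quotients of hyperbolic cubulated groups}, Trans. Amer. Math. Soc. Ser. B 11 (2024); arXiv:2106.04497.

\bibitem[Go]{Go} S. W. Golomb, \emph{Shift register sequences}, Holden-Day, 1967.

\bibitem[Gr]{Gr} J. E. Greene, \emph{On curves intersecting at most once}, arXiv:1807.05658.

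\bibitem[HW]{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem[H]{H} J. L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

\bibitem[HP]{HP} A. Hubard and H. Parlier, \emph{Crossing number inequalities for curves on surfaces}, arXiv:2504.00916.

\bibitem[JMM]{JMM} M. Juvan, A. Malni\v{c} and B. Mohar, \emph{Systems of curves on surfaces}, J. Combin. Theory Ser. B 68 (1996), 7--22.

\bibitem[MRT]{MRT} J. Malestein, I. Rivin and L. Theran, \emph{Topological designs}, Geom. Dedicata 168 (2014), 221--233.

\bibitem[O]{O} A. Yu. Olshanskii, \emph{On residualing homomorphisms and $G$--subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993), 365--409.

\bibitem[P]{P} P. Przytycki, \emph{Arcs intersecting at most once}, Geom. Funct. Anal. 25 (2015), 658--670.

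\bibitem[S]{S} J. Souto, \emph{A remark about the curve complex}, preprint, 2007.

\bibitem[St]{St} K. Stephenson, \emph{Introduction to circle packing}, Cambridge University Press, 2005.

\bibitem[Wi]{Wi} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\bibitem[Wo]{Wo} S. A. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. 25 (1987), 275--296.

\end{thebibliography}

\end{document}
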